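\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{All-loop static gravitational interactions:\\ convergence down to the horizon at small mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static two-body potential of General Relativity is defined by a double series in $x_a=Gm_a/r$. This series is known to converge in weak fields, while its strong-field behaviour has been determined through second self-force order. We prove that the full series, in the standard harmonic gauge and dimensional regularization, extends holomorphically to a neighbourhood of the whole test-body line $x_2=0$, cut along the real half-lines $|x_1|\ge1$. The self-force expansion therefore has a nonzero radius of convergence at every separation outside the horizon. The post-Newtonian series converges at any $r>Gm_1$ once the mass ratio is small enough, and this threshold is optimal. The proof describes the finite terms left by dimensional regularization through an analytic flow on a Banach space.
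\end{abstract}

\maketitle

\section{Introduction}

Analytic models of compact binaries rely on the post-Newtonian (PN) expansion in weak fields \cite{Blanchet} and on the self-force (SF) expansion in the mass ratio \cite{BarackPound}. The second is meant to remain valid in strong fields. Whether its sum exists there can be asked precisely for the static potential $V$ of the effective field theory \cite{GR,KS}, which contains the diagrams with the most loops at each PN order. With $x_a=Gm_a/r$ and $q=m_2/m_1$,
\begin{equation}
\frac{GV}{r}=\sum_{a,b\ge1}c_{ab}\,x_1^ax_2^b,\qquad
V=m_2\sum_{i\ge0}q^iV_i(x_1),\qquad
V_0(x)=\sqrt{\frac{1-x}{1+x}}-1 .
\label{series}
\end{equation}
Here $r$ is the separation in harmonic coordinates, in which the horizon of body 1 lies at $r=Gm_1$.

After the four-loop \cite{4PN} and five-loop \cite{5PN} results, Brunello \emph{et al.} obtained the six-loop term of order $G^7$ \cite{6PN}. The series was then extended to $G^8$ \cite{7PN}, $G^{12}$ \cite{LY} and $G^{36}$ \cite{LMWZ}. The functions $V_1$ \cite{LY,M1} and $V_2$ \cite{LZ,M2} are known in closed form.

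The closest earlier work is that of Liu, Ma, Wang and Zhang \cite{LMWZ}. They write the exterior field as a chiral matrix, match the multipole responses of the two masses, and find finite rational coefficients at all orders. They represent each $V_i$ by nested integrals, understood as a formal series in $G$. They also establish analyticity for $|G(m_1+m_2)/r|\le0.1$, with a continuation along the real axis to $0.1515$ and estimates up to $0.2$ for equal masses. These bounds stop short of the strong-field region, which for a light companion extends to $x_1=1$.

The purpose of this paper is to prove convergence throughout that region, to all orders in both $G$ and $q$, for sufficiently small mass ratio.

\section{Structure of the Static Two-Body Field}

In three dimensions the field outside the sources is integrable. The difficulty lies at the sources, where dimensional regularization leaves finite ratios of vanishing quantities in infinitely many multipoles. We show that all these terms are governed by one ordinary differential equation, of which the Schwarzschild family is a trajectory. Perturbing that trajectory gives the nonlinear response of a strongly gravitating mass. The implicit function theorem then joins the two bodies.

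\subsection{Static action}

We set $G$ and the speed of light to one, and write $n=d-2=1+\epsilon$. For the metric $e^{2\phi}dt^2-e^{-2\phi/n}\gamma_{ij}dx^idx^j$, the gauge-fixed action of Ref.~\cite{6PN} gives $V+m_1+m_2$ as the stationary value of
\begin{equation}
\frac1{16\pi}\int d^dx\sqrt\gamma\Big[\frac{n+1}{n}|\nabla\phi|^2-\mathrm{Scal}[\gamma]+\frac12\gamma_{ij}\Gamma^i\Gamma^j\Big]+\sum_am_ae^{\phi_a}.
\end{equation}
Here $\Gamma^i=-\Delta_\gamma x^i$, and a subscript $a$ denotes the regularized value at body $a$. The fields depend on the masses only through the source strengths $J_a$, and stationarity gives
\begin{equation}
J_a=m_ae^{\phi_a},\qquad \partial V/\partial m_2=e^{\phi_2}-1 .
\label{masses}
\end{equation}

We use dimensional regularization through its standard position-space rules \cite{DJS,BDE}. At each order in $J_1,J_2$ they read as follows.
\begin{enumerate}
\item[(R1)] The fields are meromorphic in $n$ and smooth away from the sources. For $n$ near 1 they approach their flat values like a negative power of the distance.
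\item[(R2)] At distance $s$ from a source they have a differentiable asymptotic expansion in $s^{p-kn}$ times polynomials in the direction. The integers satisfy $p\ge0$ and $0\le k\le$ the order. These asymptotics, and those in (R1), are locally uniform in $n$ once poles are cleared.
\item[(R3)] The terms with $k=0$ form a Taylor series, which defines the regularized values. A delta function fixes the coefficient of $s^{-n}$ and nothing else.
\end{enumerate}

With $\lambda_i=\gamma_{ij}\Gamma^j$, the metric equation and its Bianchi identity are (see also Refs.~\cite{LZ,M2})
\begin{gather}
\mathrm{Ric}_{ij}=\frac{n+1}{n}\partial_i\phi\,\partial_j\phi+\partial_{(i}\lambda_{j)}-\frac12\lambda_i\lambda_j,\\
\partial_j\big[\sqrt\gamma\gamma^{jk}(\partial_k\lambda_i-\lambda_k\lambda_i)\big]=-16\pi\sum_aJ_a(\partial_i\phi)_a\,\delta_a .
\end{gather}
Place body 1 above body 2 on the $z$ axis. Only $\lambda\equiv\lambda_z$ is then sourced. We regard the coordinate $z$ as a scalar field $Z$. Away from the sources, $\Phi=(\phi,Z,\lambda)$ is a sigma model coupled to $\gamma$, with target metric
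\begin{equation}
\mathcal G=\frac{n+1}{n}d\phi^2+d\lambda\,dZ-\frac12\lambda^2dZ^2 .
\end{equation}
At $n=1$ the monopole of $\Phi$ at body $a$ is $\kappa_a$ divided by the distance in the regular metric, where
\begin{equation}
\kappa_a=(-J_a,0,-4F_a),\qquad F_a=-J_a\phi_a'/Z_a' .
\label{force}
\end{equation}
Primes denote derivatives along the axis. Translation invariance gives $F_1=-F_2$.

We may now pass to isothermal coordinates $u=\zeta+i\rho$,
\begin{equation}
\gamma=e^{2\psi}|\nabla R|^2(d\rho^2+d\zeta^2)+R^2d\Omega_n^2,\qquad R=\rho B .
\end{equation}
From here on $\nabla$ is the flat gradient. Smoothness requires $\psi=0$ on the axis. The coordinate change is found order by order from two-dimensional Poisson equations, in which no term with $k\ge1$ is resonant at generic $n$. It therefore preserves (R1)--(R3), with $Z-\zeta$ and $R-\rho$ growing sublinearly. We hold the isothermal positions of the sources fixed and treat $r$ as an output.

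Finally we put $J_2=c^2$ and apply the isometry $Z\to cZ$, $\lambda\to\lambda/c$, under which $F_a\to F_a/c$. Then
\begin{equation}
r=(Z_1-Z_2)/c ,
\label{sep}
\end{equation}
and the solution is a formal series in $(J_1,c)$ with zeroth order $\Phi=0$, $B=1$. We call it the \emph{formal solution}.

In polar coordinates $u=se^{i\theta}$ about a point of the axis, let $y=\cos\theta$, $\vartheta=s\partial_s$ and
\begin{equation}
L_n=\vartheta^2+n\vartheta+(1-y^2)\partial_y^2-(n+1)y\partial_y,\qquad
\langle f,g\rangle=\vartheta f\,\vartheta g+(1-y^2)f_yg_y .
\end{equation}
The scalar equations, the sphere components of the metric equation and its trace-free planar components give
\begin{gather}
L_n\Phi+n\langle\ln B,\Phi\rangle+\big(0,\ \lambda\langle Z,Z\rangle,\ \lambda^3\langle Z,Z\rangle-2\lambda\langle\lambda,Z\rangle\big)=0,\label{eqPhi}\\
L_2B-\epsilon S=0,\qquad S=\frac{(e^{2\psi}-1)|\nabla R|^2}{(1-y^2)B},\label{eqB}\\
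2\psi_u+\epsilon(e^{2\psi}-1)\frac{R_u}{R}=\frac{R\,\mathcal G(\Phi_u,\Phi_u)}{nR_u}.\label{eqpsi}
\end{gather}
These equations are invariant under holomorphic changes of $u$ that preserve the axis. Let $P^n_l$ be the Gegenbauer polynomial $C_l^{n/2}$, normalized to one at $y=1$. On $s^jP^n_l$ the operator $L_n$ has eigenvalue $(j-l)(j+l+n)$.

\subsection{The three-dimensional limit}

At $n=1$, Eq.~\eqref{eqB} gives $R=[f(u)-f(\bar u)]/2i$, so that $B=f'$ on the axis. The function $w=f(u)$ is Weyl's coordinate. In Weyl coordinates Eq.~\eqref{eqPhi} is the chiral equation of Ref.~\cite{LMWZ} in flat three-space,
\begin{equation}
\nabla\cdot(\nabla g\,g^{-1})=0,\qquad
g(\Phi)=e^\phi\begin{pmatrix}1+\lambda Z&2Z+\lambda Z^2\\ \lambda&1+\lambda Z\end{pmatrix}.
\label{chiral}
\end{equation}

A formal series is of \emph{Laurent type} if each order is a Laurent series in $s$, with finitely many negative powers and with coefficients polynomial in $y$. Formal Laurent changes of $u$ that start with the identity preserve this class. The \emph{axis data} of a solution are its values $A=(\Phi,f')$ at $y=1$, viewed as series in $u$.

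We need three facts, proved in Appendix~\ref{appA}. They restate, in our coordinates, the finiteness and axial matching found in Ref.~\cite{LMWZ}.

\head{Lemma 1.} At $n=1$, any formal Laurent axis data with flat zeroth order belong to exactly one solution of Eqs.~\eqref{eqPhi} and \eqref{eqB} of Laurent type.

\head{Lemma 2.} The formal solution, and each coefficient of its expansions (R2), is analytic at $n=1$.

\head{Lemma 3.} Let $w_1>w_2$ be the Weyl positions of the sources. At $n=1$, the field on the axis above body 1 is, after a constant shift of $Z$,
\begin{equation}
\Phi^{\uparrow}(w)=(0,cw,0)+b_1(w)+b_2(w).
\label{upper}
\end{equation}
Each order of $b_a$ is rational, has its only pole at $w_a$ and vanishes at infinity. With $M=g(\Phi^\uparrow)$, the field $\Phi^{\rm m}$ on the axis between the bodies is given by
\begin{equation}
g(\Phi^{\rm m})=K_L^{-1}MK_R^{-1}.
\label{middle}
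\end{equation}
Here $K_L$ and $K_R$ are singular only at $w_1$, tend to $1$ at infinity, and make $K_L^{-1}M$ and $MK_R^{-1}$ regular at $w_1$.

\subsection{The flow equation}

Near a source, multiply each term $s^{p-kn}$ by $t^k$. Different $k$ do not mix at generic $n$, so the marked fields still solve the equations. Expand $\Phi$ in the $P^n_l$ and $B$ in the $P^2_l$, and identify each field with its array of coefficients. By Lemma 2,
\begin{equation}
(\Phi,B)=\sum_kt^ks^{-k\epsilon}U_k(\epsilon)=U+\epsilon\,(\dot U-Y\ln s)+O(\epsilon^2),\qquad Y=t\partial_tU,
\label{marked}
\end{equation}
where $U$ and $\dot U$ are of Laurent type. This form survives any Laurent change of $u$ that is independent of $t$ and $n$.

Let $E(U)$ be the left-hand sides of Eqs.~\eqref{eqPhi} and \eqref{eqB} at $n=1$, the first multiplied by $B^{1/2}$. Let $\dot E(U)$ be their $n$-derivative at fixed coefficients, with the same prefactor. Write $E'$ for the linearization of $E$, and define
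\[
\mathcal K(U)Y=E'(U)(Y\ln s)-\ln s\,E'(U)Y .
\]
The first two orders in $\epsilon$ are
\begin{equation}
E(U)=0,\qquad E'(U)Y=0,\qquad E'(U)\dot U-\mathcal K(U)Y=-\dot E(U).
\label{orders}
\end{equation}

Call a mode \emph{resonant} if it is annihilated by $L_1$ (for $\Phi$) or by $L_2$ (for $B$). Let $\Pi_{\rm nr}$ project on the other modes. Let $\tr$ denote evaluation at $y=1$, omitting the $u^{-1}$ term of $B$.

By Lemma 1 there is a linearized solution with any given trace. Subtracting it from $\dot U$ leaves Eq.~\eqref{orders} unchanged, so we may take $\tr\dot U=0$. This is why higher orders in $\epsilon$ are never needed. We are led to the system
\begin{equation}
\begin{gathered}
\Pi_{\rm nr}E(U)=0,\qquad \tr U=A,\\
E'(U)\dot U-\mathcal K(U)Y=-\dot E(U),\qquad \Pi_{\rm nr}E'(U)Y=0,\qquad \tr\dot U=0 .
\end{gathered}
\label{system}
\end{equation}
It determines $U$, $\dot U$ and $Y$ from $A$, and we set $X(A)=\tr Y$. The axis data of the marked solution then obey
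\begin{equation}
t\,\partial_tA=X(A).
\label{flow}
\end{equation}

The isolated mass in $d$ dimensions has $\phi=-2\artanh\sqrt a$ and $B=(1-a)^{1/n}$, with $a\propto s^{-2n}$. Its axis data at $n=1$ are
\begin{equation}
A_S(J)=(\phi_S,0,0;\omega_J'),\qquad \omega_J(u)=u+\frac{J^2}{4u},\qquad
\phi_S=-2\artanh\frac{J}{2u}=-\artanh\frac{J}{\omega_J}.
\end{equation}
Hence $A_S(tJ)$ solves Eq.~\eqref{flow}.

Let $\mathcal W$ be the Banach algebra of series $\sum_{j\in\mathbb Z}a_ju^j$ with norm $\sum(1+|j|)^2|a_j|$. Let $\mathcal X\subset\mathcal W^4$ be the data $(\Phi,f')$ for which $f'$ has no $u^{-1}$ term. The next lemma, proved in Appendix~\ref{appB}, is the main estimate. It says that $X$ loses no regularity, even in a strong field.

\head{Lemma 4.} The system \eqref{system} defines an analytic map $X$ from a neighbourhood of $\{A_S(J):|J|<2\}$ in $\mathcal X$ to $\mathcal X$.

\medskip
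Write $\Phi=\Phi_++\Phi_-$ for the split into nonnegative and negative powers of $u$. Put $\Pi_-A=(\Phi_-,0)$, $\Pi_0=1-\Pi_-$ and $A_\flat=A_S(0)$. The map $X$ has three further properties.
\begin{enumerate}
\item[(X1)] $X$ commutes with $u\to e^{i\alpha}u$. Its Taylor coefficients at $A_\flat$ therefore preserve the total power of $u$, and can be evaluated on formal Laurent series. There they give the order-by-order solution of \eqref{system}.
\item[(X2)] $X'(A_\flat)=\Pi_-$. Indeed, on a resonant mode of $\Phi$ the linearized system reads $(2j+1)Y=(j-l)\Phi$, with $l=j$ or $l=-j-1$. The source $S$ has no linear term.
\item[(X3)] $X(a\circ f,f')=0$ for every formal power series $a$ and every formal Laurent map $f$, with zeroth orders $0$ and $u$. For $f=u$ the solution is a power series in $\zeta$ and $\rho^2$. Its first correction in $\epsilon$ can be chosen of the same kind, since Laplacians map onto polynomials. Thus $Y=0$. Conformal invariance gives the general case.
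\end{enumerate}

\subsection{Nonlinear response of a mass}

\head{Lemma 5.} There is a map $\mathcal R(\Phi_+;J,F)\in\mathcal W^3_-$, analytic near $\{\Phi_+=0,\ |J|<2,\ F=0\}$, with the following property. Write the formal solution on the axis just above body $a$ in the variable $u$ defined by $w=w_a+\omega_{J_a}(u)$. For a suitable formal choice of $w_a$,
\begin{equation}
\Phi_-=\mathcal R(\Phi_+;J_a,F_a).
\label{response}
\end{equation}
The regularized values $\Phi_a$ and $\Phi_a'$ are analytic functions of the same arguments. Moreover $\mathcal R(0;J,0)=(\phi_S,0,0)$. For $J=F=0$ one has $\mathcal R=0$, $\Phi_a=\Phi_+(0)$ and $\Phi_a'=\Phi_+'(0)$.

\head{Initial data.} Write $A=A_0+tA_1+\dots$. By (X2), the equation $\Pi_-X(A_0)=0$ determines $A_0=(\Phi_0,f_0')$ analytically from $\mu=\Pi_0A_0$, for $\mu$ near $A_\flat$.

The data in (X3) realize every $\mu$ order by order, and Laurent polynomials are dense in $\mathcal W$. Hence $X(A_0(\mu))=0$ identically. We take $f_0$ without constant term. For $\Phi_0=a\circ f_0$ the regularized values are
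\begin{equation}
a(0)=\oint\frac{\Phi_0\,df_0}{2\pi i\,f_0},\qquad a'(0)=\oint\frac{\Phi_0\,df_0}{2\pi i\,f_0^2},
\label{values}
\end{equation}
which are analytic in $\mu$.

By (R2), the monopole is the only singular term with $k=1$ in the formal solution. In any coordinate $u$, the difference $A_1-(\kappa/f_0,0)$ is thus tangent to the family (X3), and is annihilated by $X'(A_0)$. Equation~\eqref{flow} gives $A_1=X'(A_0)A_1$, so that
\begin{equation}
A_1=X'(A_0)\,(\kappa/f_0,0),\qquad \kappa=(-J,0,-4F).
\label{A1}
\end{equation}

\head{Evolution.} For independent $(\mu,J,F)$, define $A_1$ by Eq.~\eqref{A1} and solve
\begin{equation}
t\,\partial_tA=X(A)-t\,[X'(A_0)-1]A_1,\qquad A=A_0+tA_1+O(t^2).
\label{modflow}
\end{equation}
The added term vanishes on the formal solution. It makes the equation consistent at order $t$ even when the force relation \eqref{force} is not imposed.

This is a singular equation of Briot--Bouquet type \cite{Hille}. For $\mu$ near $A_\flat$ we have $\|X'(A_0)\|\le3/2$, and hence $\|[k-X'(A_0)]^{-1}\|\le2$ for all $k\ge2$. The recursion for $A_k$ is therefore majorized by a scalar analytic implicit equation. The series converges for small $t$, locally uniformly in the parameters.

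Away from $t=0$, Eq.~\eqref{modflow} is a regular analytic differential equation in $\mathcal X$. For $\mu=A_\flat$ and $F=0$ its solution is $A_S(tJ)$, which stays in the domain of $X$ for $0\le t\le1$. It follows that $A(1)$ is analytic in $(\mu,J,F)$ near $\{A_\flat\}\times\{|J|<2\}\times\{0\}$.

\head{Change of parameters.} We claim that $\delta\mu\mapsto\Pi_0\,\delta A(1)$ is invertible at these points. Let $\mathcal X_-$ be the data with only negative powers in all four components. By (X1), the coefficient of $J^m$ in $X'(A_S(J))$ lowers the power of $u$ by $m$. This operator therefore preserves $\mathcal X_-$.

The variation of the added term in Eq.~\eqref{modflow} is $-t\,\Pi_-X''(A_\flat)(\delta\mu,A_1)$, which lies in $\mathcal X_-$. On the quotient $\mathcal X/\mathcal X_-$ we obtain
\[
\partial_t\,\delta A=t^{-1}X'(A_S(tJ))\,\delta A .
\]
By (X2) this linear equation is regular at $t=0$, so its evolution is invertible. The nonnegative powers of $\delta\mu$ are thus mapped isomorphically to those of $\delta A(1)$.

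The remaining variations are $\delta\mu=(0,\delta h')$, where $\delta h$ has only negative powers. They reparametrize the isolated mass, and give $\Pi_0\,\delta A(1)=(0,(\omega_J'\,\delta h)')$. Multiplication by $\omega_J'=1-J^2/4u^2$ is invertible on such series when $|J|<2$. The derivative is block triangular with invertible diagonal, which proves the claim.

We can now solve $\Pi_0A(1)=(\Phi_+,\omega_J')$ for $\mu$ and define $\mathcal R$ by $\Pi_-A(1)=(\mathcal R,0)$.

In the formal solution, choose $u$ so that $w=w_a+\omega_{J_a}(u)$ at $t=1$. Fix $w_a$ order by order so that $f_0$ has no constant term. These data obey all the equations above. By (X1) those equations have a unique formal Laurent solution, which gives Eq.~\eqref{response}. For $J=F=0$ the trajectory is the constant $(\Phi_+,1)$. This proves Lemma 5.

At fixed $J$, a constant shift of $\phi$ is a symmetry of the local problem. We therefore subtract the constant term of $\phi_+$ before applying Lemma 5 and add it back to $\phi_a$. That constant need not be small.

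\subsection{Matching the two bodies}
\label{matching}

Put $w_1=0$, $w_2=-D$ and $J_1=J$. For $|J|<2$, the curve $C_1=\omega_J(\{|u|=1\})$ is an ellipse with foci $\pm J$. Consider the connected set
\begin{equation}
\mathcal P=\{(J,D)\in\mathbb C^2:\ |J|<2,\ D\text{ outside }C_1\}.
\end{equation}
Fix a compact connected $\Sigma\subset\mathcal P$ containing $(0,3)$. Around body 2 use the curve $C_2$ given by $w=-D+\eta\,\omega_{J_2/\eta}(u)$, $|u|=1$. We choose $\eta$ so small that, on $\Sigma$, the disc $|w+D|\le2\eta$ lies outside $C_1$ and the variation of $\phi_S$ on it is small enough for Lemma 5.

Regard $b_a\in\mathcal W^3_-$ as a function of $w$, holomorphic outside $C_a$. On $C_1$, the algebra $\mathcal W$ is the direct sum of $\mathcal W_-$ and the subalgebra of functions holomorphic inside the ellipse. The latter is spanned by $u^j+(J^2/4u)^j$, so the two projections are bounded and analytic in $J$.

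Near the scalar matrix $M=e^{\phi_S}$, for which $K_L=K_R=e^{\phi_S}$, a Neumann series then gives $K_L$ and $K_R$. Equations~\eqref{upper} and \eqref{middle} thus define $\Phi^\uparrow|_{C_1}$ and $\Phi^{\rm m}|_{C_2}$ as analytic functions of $b_1$, $b_2$ and the parameters. By Lemmas 3 and 5, the formal solution obeys, with $F=F_2$,
\begin{equation}
\begin{aligned}
(\Phi^\uparrow|_{C_1})_-&=\mathcal R\big((\Phi^\uparrow|_{C_1})_+;\,J,\,-F\big),\\
(\Phi^{\rm m}|_{C_2})_-&=\mathcal R\big((\Phi^{\rm m}|_{C_2})_+;\,J_2/\eta,\,F/\eta\big).
\end{aligned}
\label{match}
\end{equation}

First treat $c$, $J_2$ and $F$ as independent. When they vanish, a solution is $b_1=(\phi_S,0,0)$, $b_2=0$. Linearizing Eq.~\eqref{middle} there gives $\delta\Phi^{\rm m}=\delta b_2-\delta b_1$.

The second equation of \eqref{match} therefore linearizes to $\delta b_2$. The first linearizes to $\delta b_1$ plus a bounded operator acting on $\delta b_2$. This triangular map is invertible on all of $\Sigma$. Hence $b_1$ and $b_2$ are analytic for $(J,D)$ near $\Sigma$ and small $(c,J_2,F)$.

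Next set $J_2=c^2$ and $F=c\hat F$. The force relation \eqref{force} becomes
\begin{equation}
\hat F+\frac{\phi_2'}{Z_2'/c}=0 .
\label{Fhat}
\end{equation}
Every step above respects the symmetry $(Z,c;\lambda,F)\to(e^{i\alpha}Z,e^{i\alpha}c;e^{-i\alpha}\lambda,e^{-i\alpha}F)$. So $Z_2'/c$ and the separation \eqref{sep} are analytic, and at $c=0$ they do not depend on $\hat F$.

Near $J=0$ their values at $c=0$ are those of the formal solution in the test-body limit. That limit is the Schwarzschild metric in harmonic coordinates \cite{DL}, whose $z$ coordinate is Weyl's axial coordinate. By analytic continuation, on all of $\Sigma$,
\begin{equation}
Z_2'/c=1,\qquad r=D,\qquad \phi_1=0,\qquad \phi_2=-\artanh(J/D)\qquad\text{at }c=0 .
\label{probe}
\end{equation}
At $c=0$ the left-hand side of Eq.~\eqref{Fhat} has $\hat F$-derivative one. The equation therefore determines $\hat F$ analytically for small $c$.

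Equations~\eqref{match} and \eqref{Fhat} have a unique formal solution at $J=c=0$. The Taylor series of the functions just constructed are thus those of perturbation theory. In particular $\phi_1$, $\phi_2$ and $r/D$ are even in $c$, and homogeneous of degree zero in $(J,J_2,D)$. Exhausting $\mathcal P$ by sets $\Sigma$, we find that they are holomorphic in $(J,D,J_2)$ near $\mathcal P\times\{0\}$.

\section{Results}

Let $\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. For $q>0$, let $\varrho(q)$ be the radius of convergence in $x_1$ of the PN series of $V/m_2$ at fixed mass ratio.

\head{Theorem.} At $d=3$, the series \eqref{series} for $GV/r$ is the Taylor series of a function holomorphic on a neighbourhood of $\Omega\times\{0\}$ in $\mathbb C^2$. Consequently:
\begin{enumerate}
\item[(i)] Every $V_i$ is holomorphic on $\Omega$. On each compact subset of $\Omega$ there is a constant $C$ such that
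\begin{equation}
|V_i(x)|\le C^{\,i+1}\qquad\text{for all }i\ge0 .
\end{equation}
The self-force series has a nonzero radius of convergence at every $r>Gm_1$.
\item[(ii)] For each $0<x<1$ there is $\delta>0$ with $\sum_{a,b}|c_{ab}|\,x^a\delta^b<\infty$.
\item[(iii)] The horizon is the exact threshold for the PN series at small mass ratio:
\begin{equation}
\liminf_{q\to0^+}\varrho(q)=1 .
\end{equation}
\end{enumerate}

\head{Proof.} On $\mathcal P$ write $D=\omega_J(u)$ with $|u|>1$, and let $\sigma=J/2u$. Then $J/D=2\sigma/(1+\sigma^2)$, which maps the unit disc in $\sigma$ biholomorphically onto $\Omega$. The fibres $1<|u|<1/|\sigma|$ are connected. The homogeneous functions $\phi_1$, $\phi_2$ and $r/D$ of Sec.~\ref{matching} therefore descend to holomorphic functions of $(J_1/D,J_2/D)$ near $\Omega\times\{0\}$.

By Eq.~\eqref{masses}, the physical variables are
\[
x_a=\frac{J_a}{D}\,\frac{D}{r}\,e^{-\phi_a}.
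\]
By Eq.~\eqref{probe}, this map is the identity on $\Omega\times\{0\}$, where its Jacobian is $e^{-\phi_2}\ne0$. It has a holomorphic inverse near that set. Thus $GV/r=\int_0^{x_2}(e^{\phi_2}-1)\,dx_2$ is holomorphic there. Cauchy's estimates give (i) and (ii), and (ii) gives $\liminf\varrho\ge1$.

For the reverse inequality write $V/m_2=\sum_Np_N(q)x_1^N$, with polynomials $p_N$. The functions $v_N=N^{-1}\ln|p_N|$ are subharmonic. By (ii) they are uniformly bounded above near $q=0$.

Suppose that $\varrho(q)\ge e^{\beta}>1$ for all $0<q<q_0$. In the disc $|q|<q_0$ slit along $[0,q_0)$, the harmonic measure of the slit tends to one as $q\to0$ \cite{Ransford}. Fatou's lemma then gives $\limsup v_N\le-\beta/2$ on a small circle about the origin. The mean-value inequality gives the same bound at $q=0$. This is impossible, because $V_0$ has radius of convergence one. The theorem follows.

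\medskip
Two comparisons with known results test the local equations. Neither is used in the proof.

\head{The isolated mass.} For $B=1-a$ with $a=t^2J^2/4s^2$, Eq.~\eqref{psiy} below gives $e^{2\psi}|\nabla R|^2=(1-a)^2$ and $S=-4a/(1-a)$. The $B$ component of Eq.~\eqref{orders} is
\[
L_2\dot B-(2\vartheta+2)Y_B=S .
\]
Its resonant term forces $Y_B=-2a$, which equals $t\partial_tB$. The remainder is solved by $\dot B=-(1-a)\ln(1-a)$, which is the $n$-derivative of $(1-a)^{1/n}$.

\head{First self-force order.} Let $\nu=1/n$ and $\xi=\coth(-\phi)$ on the isolated background, and undo the rescaling by $c$. Then $Z=p(\xi)y$, with $p\to J\xi$ as $n\to1$. A small force produces $\lambda=\lambda_0\,\mathrm{arccoth}\,\xi$, together with a $\delta\phi\propto Z$ that cancels its stress. Writing $\delta Z=-\frac12\lambda Z^2+\chi$, one finds
\[
\big[\partial_\xi(\xi^2-1)\partial_\xi+\nu^2\Delta_{S^{n+1}}\big]\chi=-\lambda_0(p^2)'y^2 .
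\]
In the solution by descending powers $\xi^{2\nu-1-2i}$, the third quadrupole coefficient is a ratio of two zeros at $n=1$. In terms of Legendre functions, the limit is
\[
\chi=-\tfrac13\lambda_0J^2\big[\xi-Q_0(\xi)-(\xi+Q_2(\xi))P_2(y)\big].
\]
With $\lambda_0=-4F_1/J$, the axis value is $\delta Z=2F_1[w-\frac J3\artanh(J/w)]$. This agrees with Eq.~(3.17) of Ref.~\cite{M2}, which leads to
\begin{equation}
V_1(x)=\frac{x^2\big[1-4x\,(1-\frac x3\artanh x)\big]}{2(1-x)(1+x)^3}.
\end{equation}
The coefficient of $x^7$ is $-190/9$, the six-loop value of Ref.~\cite{6PN}.

\section{Conclusion}

The loop expansion of the static potential defines an analytic function at every separation outside the horizon of the heavier body, provided the companion is light enough. The exact first and second self-force potentials are thus the leading corrections in a convergent series. No higher order introduces a singularity in the cut plane. In the limit of small mass ratio, the proven PN radius of convergence rises from $0.1$ to its optimal value $1$.

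The argument gives no numerical value for the admissible mass ratio, and it does not improve the explicit bounds of Ref.~\cite{LMWZ} for comparable masses. The second-order result suggests that the expansion becomes nonuniform at $1-x_1\sim q^{2/3}$, up to logarithms \cite{LZ}. Proving this would require estimates in Lemma 4 that are uniform as $|J|\to2$. Velocity-dependent and radiative terms lie outside the theorem.

\appendix

\section{Factorization and finiteness}
\label{appA}

\head{Ward's construction.} Let $M(w)=1+\dots$ be a formal series of rational matrices with poles at $w_1$, $w_2$ and infinity. In Weyl coordinates put $w(\tau)=\zeta+\frac12\rho(\tau^{-1}-\tau)$. The equation $w(\tau)=w_a$ has the roots $\tau_a^\pm=(\zeta-w_a\pm s_a)/\rho$, where $s_a$ is the distance to $w_a$. The two roots have opposite signs.

Partial fractions give, order by order, a unique factorization
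\begin{equation}
H_-\,M(w(\tau))=H_+,\qquad H_-(\infty)=1,
\end{equation}
where $H_-$ has poles only at $0,\tau_a^-$ and $H_+$ only at $\infty,\tau_a^+$. Ward's theorem \cite{Ward,WM} states that $g=H_+(0)$ solves the chiral equation \eqref{chiral}.

Near the upper axis, the unit circle separates the two sets of poles. So $g$ is smooth there and equals $M(\zeta)$ at $\rho=0$.

For the middle segment we change the patching matrix, as in Ref.~\cite{FW}. The matrix $H_-K_L=H_+(K_L^{-1}M)^{-1}$ is regular at $\tau_1^-$, and $H_+K_R^{-1}=H_-(MK_R^{-1})$ is regular at $\tau_1^+$. They factorize $K_L^{-1}MK_R^{-1}$ with the roots $\tau_1^\pm$ exchanged, and give the same $g$. Hence $g$ is smooth on the middle segment and has the value \eqref{middle}. Repeating the step at $w_2$ covers the lower axis.

Each order of $g$ is algebraic, and so is polynomially bounded at the sources and at infinity. The symmetry $g\to\sigma_xg^T\sigma_x$ shows that $g$ has the form \eqref{chiral} whenever $M$ has.

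\head{Proof of Lemma 1.} A harmonic function of Laurent type that vanishes at $y=1$ is zero, which gives uniqueness. For existence we may take $f=u$. By homogeneity we may also assume that the data are Laurent polynomials. With $\tau=\tau'\tan(\theta/2)$,
\[
w=s\,(1+\tau')\,\frac{(1+y)-(1-y)\tau'}{2\tau'} .
\]
The poles of $H_-$ are at $\tau'=0,-1$, and those of $H_+$ at $\infty$ and $(1+y)/(1-y)$. The two sets meet only at $y=-1$. So $g$ is a Laurent polynomial in $s$, with coefficients rational in $y$ and a possible pole only at $y=-1$.

The operator $L_1$ raises the order of such a pole by one. At the first order containing one, the source is polynomial, which is a contradiction.

\head{Proof of Lemma 2.} Normalize $Z_1=0$, assume the claim below order $N$, and consider order $N$.

By Eq.~\eqref{eqpsi}, the leading pole coefficient of $\psi$ has zero gradient. It also vanishes on the axis, so it is zero. This holds globally and for each $k$ separately.

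On $s^{p-kn}P_l^2$, the eigenvalue of $L_2$ vanishes identically only for $k=0$, $p=l$. Otherwise it has at most a simple zero at $n=1$. That zero is cancelled by the factor $\epsilon$ in Eq.~\eqref{eqB}.

On $s^{p-kn}P_l^n$, the eigenvalue of $L_n$ is $(p-l-kn)(p+l-(k-1)n)$. It vanishes identically for $k=0$, $p=l$, and for the monopole, whose coefficient is fixed by lower orders. Otherwise it has at most a simple zero at $n=1$. Apply Lemma 1 to the lower orders, marked by $t^k$. It shows that the resonant part of the order-$N$ source vanishes at $n=1$ for each $k$, so the zero is cancelled.

Only regular local coefficients can therefore have poles. The leading pole coefficient of $\Phi$ is then harmonic in three-space and bounded near the sources. Its components decay at infinity, except that of $Z$, which is sublinear and vanishes at body 1. By Liouville's theorem it is zero. The leading pole coefficient of $R$ is harmonic in the half-plane, bounded near the sources, zero on the axis and sublinear. It is zero as well.

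\head{Proof of Lemma 3.} Choose $b_1$ and $b_2$ order by order so that $\Phi^\uparrow$ at $w_1$ and $\Phi^{\rm m}$ at $w_2$ have the same principal parts as the formal solution.

At the first order where Ward's solution could differ from the formal one, the difference is harmonic. It has no multipoles at either source and grows at most polynomially, so it is an axisymmetric harmonic polynomial. Its behaviour on the upper axis leaves only a constant in $Z$. A formal displacement of $w_a$ merely re-expands $b_a$, so the lemma also holds with the positions chosen in Lemma 5.

\section{Proof of Lemma 4}
\label{appB}

Let $\mathcal A^n_m$ be the space of series $\sum a_{jl}s^jP_l^n(y)$ with norm $\sum(1+|j|+l)^m|a_{jl}|$. Define
\[
\mathcal S=(\mathcal A^1_1)^3\times\mathcal A^2_1,\qquad
\mathcal D=\big\{(\Phi,B)\in(\mathcal A^1_2)^3\times\mathcal A^2_2:\ (L_1\Phi,L_2B)\in\mathcal S\big\},
\]
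with the graph norm on $\mathcal D$. Let $U_S$ be the isolated solution. We show that $E$, $\dot E$ and $\mathcal K$ are analytic from $\mathcal D$ to $\mathcal S$ near $U_S$, and that the linear problems in \eqref{system} are invertible there.

\head{Products.} Put $\alpha=n/2$ and let $m\le l$. Dougall's formula (Eq.~18.18.22 of Ref.~\cite{DLMF}) gives $P^n_lP^n_m=\sum_{i=0}^mc_iP^n_{l'}$, with $l'=l+m-2i$. Up to a positive factor independent of $n$,
\begin{equation}
c_i\propto\frac{(l'+\alpha)(\alpha)_i(\alpha)_{m-i}(2\alpha+l)_{m-i}}{(l+m-i+\alpha)(\alpha+l-i)_m(2\alpha)_m}.
\end{equation}
The $c_i$ are positive and sum to one, so the spaces $\mathcal A^n_1$ and $\mathcal A^n_2$ are Banach algebras. Applying the angular Laplacian to the product gives
\[
2(1-y^2)\,\partial_yP^n_l\,\partial_yP^n_m=\sum_i\big[l(l+n)+m(m+n)-l'(l'+n)\big]c_iP^n_{l'} .
\]
The bracket is $O(lm)$. Hence $\langle\cdot,\cdot\rangle$ is bounded from $\mathcal A^n_2\times\mathcal A^n_2$ to $\mathcal A^n_1$.

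The numerator and denominator of $c_i$ each contain at most $2m+1$ linear factors. At $n=1$, each factor has logarithmic $n$-derivative in $(0,1]$. So $|\partial_nc_i|\le(2m+1)c_i$, and the derivative costs only the smaller of the two degrees. The weight of a product is at most twice the larger weight. The $n$-derivative of the product is therefore bounded on $\mathcal A^1_1$, and that of $\langle\cdot,\cdot\rangle$ is bounded from $\mathcal A^1_2\times\mathcal A^1_2$ to $\mathcal A^1_1$.

\head{Changes of basis.} For $n'>n$, each $P_l^{n'}$ is a convex combination of the $P^n_{l-2i}$ (Eq.~18.18.16 of Ref.~\cite{DLMF}). Hence $\mathcal A^3_m\subset\mathcal A^2_m\subset\mathcal A^1_m$. For $n'=2$ and $l'=l-2i$ the coefficients are
\[
a_i=\frac{(1-\alpha)_i\,(l-i)!\,(l'+\alpha)\,(2\alpha)_{l'}}{(l+1)\,i!\,(\alpha+1)_{l-i}\,\alpha\;l'!}.
\]
At $n=1$ they satisfy
\[
a_i\le\frac{C}{\sqrt{(i+1)(l+1)}},\qquad
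\partial_\alpha\ln a_i=\ln\frac{(l'+1)^2}{(i+1)(l+1)}+O(1).
\]
Comparison with $\int_0^{1/2}x^{-1/2}(1+|\ln x|+|\ln(1-2x)|)\,dx$ bounds $\sum_i|\partial_na_i|$ uniformly in $l$. This controls the re-expansion of $\ln B$ in Eq.~\eqref{eqPhi}.

For $|J|<2$, the functions $B_S^{-1}$, $B_S^{\pm1/2}$ and $\ln B_S$ are convergent series in $J^2/4s^2$. Also $\partial_nL_n$ acts on coefficients as $j-l$. Thus $E$, $\mathcal K$ and the $\Phi$ component of $\dot E$ are analytic near $U_S$.

\head{The source $S$.} Let $\mathsf a=B+\vartheta B$ and $\mathsf b=yB-\langle y,B\rangle$. Both lie in $\mathcal A^2_1$, and $|\nabla R|^2=(1-y^2)\mathsf a^2+\mathsf b^2$. At $n=1$, Eq.~\eqref{eqpsi} and its conjugate give
\begin{equation}
\psi_y=\frac{B\,\mathcal G_{IK}}{2|\nabla R|^2}
\Big[2\mathsf a\,\vartheta\Phi^I\langle y,\Phi^K\rangle
+\mathsf b\big(2\,\vartheta\Phi^I\vartheta\Phi^K-\langle\Phi^I,\Phi^K\rangle\big)\Big].
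\label{psiy}
\end{equation}
On $U_S$ one has $|\nabla R|^{-2}=\sum_m(J^2/4s^2)^mC^1_m(\cos2\theta)$. This converges in our norms, since the norms of the polynomials grow only as a power of $m$. The right-hand side of Eq.~\eqref{psiy} is therefore an analytic function $\sum T_{jl}s^jP_l^1$ with values in $\mathcal A^1_1$.

For the formal solution $\psi$ vanishes at $y=\pm1$, so $T_{j0}=0$. Integration then gives
\begin{equation}
\frac{\psi}{1-y^2}=-\frac12\sum_{j}\sum_{l\ge1}T_{jl}\,s^jP^3_{l-1}(y).
\end{equation}
We take this as the definition of $\psi$ for general $U$. It shows that $\psi/(1-y^2)\in\mathcal A^3_1\subset\mathcal A^2_1$. Hence $S$ is analytic with values in $\mathcal A^2_1$.

\head{Invertibility.} Consider first the flat point. On nonresonant modes, the eigenvalues of $L_1$ and $L_2$ are at least $\frac12(1+|j|+l)$ in modulus. On resonant modes, $\mathcal K=(2\vartheta+1,2\vartheta+2)$ has eigenvalues of modulus $2l+1$ and $2l+2$. The trace maps the resonant modes isomorphically onto $\mathcal X$. The two maps
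\begin{equation}
\delta U\mapsto(\Pi_{\rm nr}E'\delta U,\ \tr\delta U),\qquad
(\dot U,Y)\mapsto(E'\dot U-\mathcal KY,\ \Pi_{\rm nr}E'Y,\ \tr\dot U)
\label{maps}
\end{equation}
are therefore isomorphisms from $\mathcal D$ to $\Pi_{\rm nr}\mathcal S\times\mathcal X$ and from $\mathcal D^2$ to $\mathcal S\times\Pi_{\rm nr}\mathcal S\times\mathcal X$. Both preserve $j$.

At $U_S$ these maps are block triangular, and their $B$ block is unchanged. On the $\Phi$ block,
\[
E'=(L_1+v)B_S^{1/2},\qquad \mathcal K=(2\vartheta+1)B_S^{1/2},\qquad v=-B_S^{-1/2}\big(L_1B_S^{1/2}\big).
\]
Multiplication by $B_S^{1/2}$ is an isomorphism on the $\Phi$ components of $\mathcal D$ and $\mathcal X$, and it commutes with $\tr$. The function $v$ is a convergent series in $J^2/s^2$ without constant term. Multiplication by $v$ is compact from $\mathcal A^1_2$ to $\mathcal A^1_1$, and it strictly lowers $j$.

Each $\Phi$ block in \eqref{maps} is thus equivalent to $1+\mathsf C$, where $\mathsf C$ is a norm limit of nilpotent finite-rank truncations. Such a compact operator has no nonzero eigenvalue, because an isolated eigenvalue would persist in the truncations. So $1+\mathsf C$ is invertible for every $|J|<2$.

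The implicit function theorem now gives $U(A)$, and then $\dot U(A)$ and $Y(A)$, near each $A_S(J)$. The local solutions agree by uniqueness, which proves Lemma 4.

\end{document}
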